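# Optimally Sparse Stochastic Embeddings of Digraphs into DAGs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filtser [SODA 26] showed that every digraph with $n$ vertices, $m$ edges and aspect ratio $\Phi$ embeds stochastically into pairs of DAGs with expected distortion $O(\log n\log\log n)$ and $O((n+m)\log^2(n\Phi))$ edges. He asked whether the dependence on $\Phi$ can be removed. We obtain the same distortion with
$$O\big(m\cdot\min\{\log(n\Phi),\ \log^2 n\}\big)$$
edges. This answers the question, and for polynomial aspect ratio it saves a logarithmic factor while keeping near-linear sampling time. The bound $O(m\log^2 n)$ is optimal: some digraphs need $\Omega(m\log^2 n)$ edges, whatever distortion is prescribed. Finally, any asymptotic improvement of the distortion, even with $m^{3/2-\varepsilon}$ edges, would improve Seymour's 1995 bound on the integrality gap of feedback arc set.

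## 1 Introduction

Many problems on undirected graphs are solved by replacing the graph with a random tree that approximates each distance in expectation. Following Bartal [Bar96], Fakcharoenphol, Rao and Talwar [FRT04] achieved this with optimal expected distortion $O(\log n)$.

Assadi, Hoppenworth and Wein [AHW25] proposed an analogue for digraphs, with DAGs in place of trees. One DAG cannot represent both directions between two vertices, so DAGs are sampled in pairs. We use the formulation of [Fil25].

**Definition 1.** A *stochastic embedding* of a weighted digraph $G=(V,E,w)$ is a distribution over pairs $(D_1,D_2)$ of weighted DAGs on $V$ with two properties.

- Both DAGs are dominating: $d_{D_i}\ge d_G$.
- If $s\ne t$ and $t$ is reachable from $s$ in $G$, then exactly one of the DAGs has an $s$–$t$ path. We write $d_D(s,t)$ for the distance in that DAG.

The *expected distortion* is at most $\gamma$ if $\mathbb E[d_D(s,t)]\le\gamma\, d_G(s,t)$ for all such pairs. The *sparsity* is the largest number of edges of a DAG in the support.

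For polynomial aspect ratio, [AHW25] obtained expected distortion $\tilde O(\log^3n)$ and sparsity $O((n+m)\log^2n)$. Filtser [Fil25] reduced the distortion to $O(\log n\log\log n)$ for every aspect ratio $\Phi$, with sparsity $O((n+m)\log^2(n\Phi))$. For exponential $\Phi$ that bound exceeds the trivial $n^2$, and removing $\Phi$ from it is his fourth open problem. Throughout, we discard isolated vertices, so $m\ge n/2$.

**Theorem 1 (Main).** Every digraph has a stochastic embedding into DAGs with expected distortion $O(\log n\log\log n)$ and each of the following sparsities.

1. Sparsity $O(m\log(n\Phi))$. It can be sampled in expected time $\tilde O(m\log(n\Phi))$. For polynomial $\Phi$, the time is $\tilde O(m)$ w.h.p.
2. Sparsity $O(m\log^2n)$. It can be sampled in expected polynomial time.

The second bound cannot be improved, even at the price of much larger distortion.

**Theorem 2.** There are $c>0$ and infinitely many $n$ such that the following holds for every $\gamma\ge1$. Some digraph with $n$ vertices, $m=\Theta(n)$ edges and aspect ratio $(\gamma n)^{O(\log^3 n)}$ has no stochastic embedding with expected distortion $\gamma$ and sparsity at most $c\,m\log^2n$.

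We do not improve the distortion, and we do not determine its optimal value. We do show that a classical problem stands in the way. A *fractional feedback arc set* assigns nonnegative lengths to the edges so that every directed cycle has length at least $1$, and its value is the total length. Let $\Gamma(h)$ be the largest ratio, over digraphs with $h$ vertices, between the minimum size of a feedback arc set and the minimum fractional value. The best published bounds are $\Omega(\log h)\le\Gamma(h)\le O(\log h\log\log h)$ [Sey95, ENSS98].

**Theorem 3.** Fix $\varepsilon\in(0,1/2)$. For every large $h$ there is a digraph with $n=h^{O(1/\varepsilon)}$ vertices and polynomial aspect ratio for which every stochastic embedding of sparsity at most $m^{3/2-\varepsilon}$ has expected distortion at least $\Gamma(h)/7$.

Thus the distortion in Theorem 1 is optimal if Seymour's bound is tight. Distortion $o(\log n\log\log n)$ would give $\Gamma(h)=o(\log h\log\log h)$.

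### 1.1 DAG Cover

A *DAG cover* of distortion $\gamma$ is a family of dominating DAGs on $V$ in which each finite distance is approximated within a factor $\gamma$ by some member [AHW25]. By Markov's inequality, $O(\log n)$ independent samples from Theorem 1 form such a cover w.h.p.

**Corollary 1.** Every digraph has a DAG cover with $O(\log n)$ DAGs, distortion $O(\log n\log\log n)$, and $O(m\log n\cdot\min\{\log(n\Phi),\log^2n\})$ edges in total.

| Embedding | Expected distortion | Sparsity, polynomial $\Phi$ | Sparsity, any $\Phi$ |
|---|---|---|---|
| [AHW25] | $\tilde O(\log^3n)$ | $O(m\log^2n)$ | – |
| [Fil25] | $O(\log n\log\log n)$ | $O(m\log^2n)$ | $O(m\log^2(n\Phi))$ |
| This paper | $O(\log n\log\log n)$ | $O(m\log n)$ | $\Theta(m\log^2n)$ |

Later work has mostly concerned DAGs with additional vertices. Haeupler, Jiang and Saranurak [HJS26] allow many copies of each vertex. Bhore et al. [BCC+26] use Steiner points for planar and bounded-treewidth digraphs. Our DAGs have vertex set $V$.

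## 2 Technical Ideas

**A penalty for each edge.** As in [AHW25, Fil25], we order the vertices by a recursive low-diameter decomposition. An edge that points backward is charged the diameter of the cluster in which it was cut. Filtser analyzes the decomposition with respect to a whole path. We show that the DAG distance along a path is at most its length plus a constant times the sum of its penalties. An expected bound for single edges therefore suffices. To obtain it we combine Seymour's trick [Sey95] with the partitions of [CKR04], following Li [Li25], and with a pivot step in the style of Fineman [Fin18].

**One shortcut per scale.** For each edge $(u,v)$, the earlier constructions add a shortcut for every pair of clusters containing $u$ and $v$. Pairs of clusters of the same scale suffice. This gives part 1 of Theorem 1.

**Moving vertices.** A path may go backward from $z$ to $u$ and then take an edge $(u,v)$. The DAG must then reach $v$ from a vertex that is near $z$ in distance but does not precede $z$. With many scales, many such vertices would need an edge to $v$. We instead change the order, in the manner of a skip list. For each power of two $\Lambda$, a $\Theta(1/\Lambda)$ fraction of the vertices is moved by $\Theta(\Lambda)$ positions. Each end of an edge is then served by $O(\log n)$ moved vertices, whatever the number of scales.

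**Why two logarithms are needed.** A moved vertex has its own distances to preserve. We build gadgets in which every order either creates many vertices that need shortcuts or moves many vertices. An edge joining two gadgets costs the product of these two quantities. A sequence of gadgets of increasing arity forces one such product to be $\Omega(\log^2 n)$.

## 3 Preliminaries

Logarithms are in base $2$, and $\tilde O$ hides factors polylogarithmic in $n$. We normalize the minimum edge weight to $1$, so $\Phi$ is the largest finite distance. The *diameter* of $C\subseteq V$ is $\max_{x,y\in C}d_G(x,y)$. SCC stands for strongly connected component.

We use the *2-hop spanner* of a linear order [AS87]. It is a set of $O(n\log n)$ increasing pairs through which any $x<y$ are joined by an increasing path of at most two hops. It is built by joining every element to the median and recursing on both sides.

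### 3.1 Laminar Orders

The following is a variant of the laminar topological order of [Fil25]. Our clusters need not induce strongly connected subgraphs.

**Definition 2.** A *laminar order* is a linear order $<$ on $V$ with partitions $\mathcal P_0,\dots,\mathcal P_J$ of $V$ into intervals, called *clusters*, such that:

- each partition refines the next;
- $\mathcal P_J$ consists of the SCCs in topological order;
- clusters of $\mathcal P_j$ have diameter less than $2^j$.

In particular, $\mathcal P_0$ consists of singletons. For $x\ne y$ let $\Delta(x,y)=2^j$, where $j$ is the least level at which they share a cluster. Set $\Delta(x,y)=\infty$ if there is no such level, and $\Delta(x,x)=0$.

An edge $e=(u,v)$ is *backward* if $v<u$. Its *penalty* $\mathrm{pen}(e)$ is $\Delta(u,v)$ if it is backward and $0$ otherwise. The penalty of a path is the sum over its edges.

**Observation 1.**

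(a) If $x,y\in[u,v]$, then $d_G(x,y)\le\Delta(x,y)\le\Delta(u,v)$.

(b) If $\pi$ is a path from $s$ to $t$ and $t<s$, then $\Delta(s,t)\le\mathrm{pen}(\pi)$.

*Proof.* Part (a) holds because clusters are intervals. In (b), $s$ and $t$ lie in one SCC, say $\Delta(s,t)=2^j$. The cluster of $t$ in $\mathcal P_{j-1}$ precedes that of $s$. So some edge of $\pi$ goes from a cluster of $\mathcal P_{j-1}$ to an earlier one, and its penalty is at least $2^j$. ∎

## 4 Algorithm

### 4.1 A Single Split

The procedure $\mathtt{Split}(U,\Delta)$ receives a set $U$ of $N\ge2$ vertices and a scale $\Delta$. It returns an ordered partition of $U$, in which one part may be marked as the *core*.

As in [Fil25], we round light edges down. Let $w'(e)=0$ if $w(e)<\Delta/(8n)$, and $w'(e)=w(e)$ otherwise. Let $\rho$ be the distance in $G[U]$ under $w'$, and put
$$B^+(x,r)=\{y\in U:\rho(x,y)\le r\},\qquad B^-(x,r)=\{y\in U:\rho(y,x)\le r\}.$$
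The procedure performs one of the following two steps, each with probability $1/2$.

**Pivot.** Choose $x\in U$ and $r\in[\Delta/16,\Delta/8]$ uniformly, and write $B^\pm=B^\pm(x,r)$. Return the nonempty sets among
$$B^-\setminus B^+,\qquad B^-\cap B^+,\qquad U\setminus(B^-\cup B^+),\qquad B^+\setminus B^-,$$
in this order. The core is $B^-\cap B^+$. Rounding shortens a simple path by less than $\Delta/8$, so the core has diameter less than $\Delta/2$.

**Carving.** Let $\mu_1=2^{10}$ and $\mu_{i+1}=\mu_i^2$. Let $L=O(\log\log n)$ be the least index with $\mu_L\ge N$, and put $\delta=\Delta/(16L)$. Choose a uniform sign $\sigma_1\in\{+,-\}$ and let the signs $\sigma_2,\sigma_3,\dots$ alternate. Starting with $A_0=U$, phase $i=1,\dots,L$ proceeds as follows.

1. Choose $r_i$ uniformly in $[(L-i)\delta,(L-i+1)\delta]$.
2. Draw a uniformly random sequence of $\min\{\mu_i,N\}$ distinct vertices of $U$. Those that lie in $A_{i-1}$ are the *centers*.
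3. In this order, each center $x$ takes the vertices of $B^{\sigma_i}(x,r_i)\cap A_{i-1}$ that are not yet taken. If there are any, they form a part of sign $\sigma_i$.
4. Let $A_i$ be the set of vertices still not taken.

Note that $\Delta/16\ge r_1\ge\dots\ge r_L$ and $A_L=\emptyset$. Return the parts of sign $-$ in order of creation, followed by the parts of sign $+$ in reverse order of creation. There is no core.

### 4.2 The Laminar Order

Let $\mathcal P_J$ be the SCCs in topological order, where $J=O(\log(2\Phi))$ and $2^J$ exceeds their diameters. For $j=J,\dots,1$, obtain $\mathcal P_{j-1}$ as follows. Apply $\mathtt{Split}(\cdot,2^j)$ to each non-singleton cluster of $\mathcal P_j$. Apply it again, at the same scale, to each resulting part that is neither a core nor a singleton, and so on. Each set is replaced in the order by its parts. The process ends almost surely by Lemma 2 below, and its result is a laminar order.

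### 4.3 DAG Construction

We first describe the DAGs for part 1 of Theorem 1. Put $\delta_0=0$ and $\delta_j=2^j$ for $j\ge1$. Write $C^{\rm first}$ and $C^{\rm last}$ for the first and last vertices of a cluster $C$.

- For each pair $x<y$ of the 2-hop spanner with $\Delta(x,y)<\infty$, add $(x,y)$ to $D_1$ and $(y,x)$ to $D_2$, both with weight $\Delta(x,y)$.
- For each edge $e=(u,v)$ with $u<v$, and each level $j$ at which $u$ and $v$ lie in different clusters $A$ and $B$, add $(A^{\rm last},B^{\rm first})$ to $D_1$ with weight $w(e)+2\delta_j$.

All weights dominate $d_G$. The edges of $D_1$ are increasing and those of $D_2$ are decreasing. So both are DAGs, and no pair is connected in both. They have $O(n\log n+m(J+1))=O(m\log(n\Phi))$ edges. If $x\le y$ share a cluster of level $j$, then Observation 1(a) gives
$$d_{D_1}(x,y),\ d_{D_2}(y,x)\le2\delta_j.\tag{1}$$

## 5 Expected Distortion Analysis

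### 5.1 Properties of a Split

For $i\ge2$, let $\mathcal B_i$ be the event that some part created in phase $i$ of the carving has more than $N/\sqrt{\mu_{i-1}}=N/\mu_i^{1/4}$ vertices.

**Claim 1.** For either value of $\sigma_1$, we have $\sum_{i\ge2}\Pr[\mathcal B_i]\log\mu_i\le1/4$.

*Proof.* Condition on all radii and on the phases before $i-1$. Call $x\in A_{i-2}$ *large* if $|B^{\sigma_i}(x,r_i)\cap A_{i-2}|>N/\sqrt{\mu_{i-1}}$. If a vertex of this set is drawn in phase $i-1$, then $x\notin A_{i-1}$, because the signs are opposite and $r_{i-1}\ge r_i$. Hence a large vertex survives phase $i-1$ with probability at most $e^{-\sqrt{\mu_{i-1}}}$. It is then drawn in phase $i$ with probability at most $\mu_i/N$.

The event $\mathcal B_i$ requires a large center, so $\Pr[\mathcal B_i]\le\mu_{i-1}^2e^{-\sqrt{\mu_{i-1}}}$. The claim follows since $\mu_1=2^{10}$. ∎

**Lemma 1.** Let $e=(u,v)$ be an edge of $G[U]$ and let $P_u$ be the part containing $u$. Then
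$$\Pr[\text{the part of }v\text{ precedes }P_u]\le O(\log\log n)\cdot\frac{w'(e)}\Delta\cdot\Big(1+\mathbb E\log\frac N{|P_u|}\Big).$$

*Proof.* In a pivot step the event requires $e$ to leave $B^+$ or to enter $B^-$. This has probability at most $32w'(e)/\Delta$.

In a carving step there are two ways for the event to occur. Either a part of sign $+$ takes $u$ while $v$ remains untaken, or a part of sign $-$ takes $v$ while $u$ remains untaken. In both cases $u\in A_{i-1}$, where $i$ is the current phase.

Consider sign $+$, the other sign being symmetric. The responsible center $x$ satisfies $\rho(x,u)\le r_i<\rho(x,u)+w'(e)$, and it is strictly closer to $u$ than all earlier centers of the phase. Given the earlier phases, the centers come in uniformly random order, independently of $r_i$. So the expected number of such records is at most $1+\ln\mu_i\le\log\mu_i$. Each of them meets the condition on $r_i$ with probability at most $w'(e)/\delta$.

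Let $i(u)$ be the phase in which $u$ is taken. The total probability is at most
$$\frac{w'(e)}\delta\sum_i\Pr[u\in A_{i-1}]\log\mu_i\le\frac{2w'(e)}\delta\,\mathbb E\log\mu_{i(u)}.$$
If $i(u)=i\ge2$ and $\mathcal B_i$ fails, then $\log\mu_i\le4\log(N/|P_u|)$. By Claim 1, $\mathbb E\log\mu_{i(u)}\le11+4\,\mathbb E\log(N/|P_u|)$. ∎

**Lemma 2.** Let $\theta=2^{-14}$. With probability at least $\theta/2$, every part other than the core has at most $(1-\theta)N$ vertices.

*Proof.* Call a ball *tiny* if it has fewer than $\theta N$ vertices, and *huge* if it has more than $(1-\theta)N$. A vertex is *good* for a radius $r$ if both of its balls of radius $r$ are huge, or if one of them is neither tiny nor huge. A good pivot gives the conclusion. So we are done if every $r\in[\Delta/16,\Delta/8]$ has at least $\theta N$ good vertices.

Otherwise fix an $r$ with fewer than $\theta N$ good vertices. Every other vertex has a tiny ball. By symmetry, we may assume that the set $T$ of vertices with a tiny in-ball has size at least $(1-\theta)N/2$.

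There are fewer than $\theta N|T|$ pairs $(x,y)$ with $y\in T$ and $\rho(x,y)\le r$. A vertex $x$ with a huge out-ball accounts for at least $|T|/2$ of them. Hence fewer than $2\theta N$ vertices have a huge out-ball. So all but $3\theta N$ vertices have a tiny out-ball of radius $r\ge r_1$.

With probability $1/4$ we carve with $\sigma_1=+$. In that case all first-phase parts are tiny, except with probability $3\theta\mu_1<1/4$. By Claim 1, all later parts have at most $N/32$ vertices, except with probability $1/4$. The conclusion thus holds with probability at least $1/8$. ∎

### 5.2 The Penalty of an Edge

**Lemma 3.** Every edge satisfies $\mathbb E[\mathrm{pen}(e)]=O(\log n\log\log n)\cdot w(e)$.

*Proof.* Edges between SCCs have no penalty. Any other edge $e=(u,v)$ has its endpoints separated by exactly one call. Its penalty is the scale $\Delta$ of that call if the call makes it backward, and $0$ otherwise.

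Calls with $\Delta\le w(e)$ contribute at most $w(e)$. Calls with $\Delta>8n\,w(e)$ contribute nothing, since $w'(e)=0$. This leaves $O(\log n)$ scales. By Lemma 1, each call at these scales that contains $e$ contributes, in conditional expectation, at most
$$O(\log\log n)\cdot w(e)\cdot\big(1+\mathbb E\log(|U|/|P_u|)\big).$$

The sets containing $u$ are nested, so the logarithms sum to at most $\log n$. By Lemma 2, each call has constant conditional probability of either ending the current scale for $u$ or shrinking its set by a factor $1-\theta$. Within these scales, that can happen only $O(\log n)$ times. So the expected number of calls is $O(\log n)$. ∎

### 5.3 Routing in the DAGs

**Lemma 4.** For every path $\pi$ from $s$ to $t\ne s$, the DAGs of Section 4.3 satisfy $d_D(s,t)\le w(\pi)+10\,\mathrm{pen}(\pi)$.

*Proof.* Let $e=(u,v)$ be an edge with $u<v$, and let $A\ni u$ and $B\ni v$ be disjoint clusters of levels $a$ and $b$. We first show that
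$$d_{D_1}(A^{\rm last},B^{\rm first})\le w(e)+4\max\{\delta_a,\delta_b\}.\tag2$$
By symmetry assume $a\le b$. The level-$b$ cluster $A'$ of $u$ differs from $B$. Go from $A^{\rm last}$ to $A'^{\,\rm last}$ by (1), and then use the level-$b$ shortcut of $e$. This proves (2).

Now cut $\pi$ into its maximal subpaths inside SCCs, and give these pieces level $J$. While some piece of level $j\ge1$ has no edge of penalty $2^j$, cut it into its maximal subpaths inside clusters of $\mathcal P_{j-1}$, and give them level $j-1$. Every edge at which we cut is forward.

We end with pieces $\pi_1,\dots,\pi_q$ inside disjoint clusters $C_1<\dots<C_q$. Their levels $j_i$ satisfy $\delta_{j_i}\le\mathrm{pen}(\pi_i)$. If $q=1$, apply (1). Otherwise follow
$$s\to C_1^{\rm last}\to C_2^{\rm first}\to C_2^{\rm last}\to\dots\to C_q^{\rm first}\to t$$
in $D_1$, using (1) inside clusters and (2) between them. The length is at most $w(\pi)+10\sum_i\delta_{j_i}$. ∎

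Applying Lemmas 3 and 4 to a shortest path proves the distortion bound in part 1 of Theorem 1.

## 6 Removing the Dependence on the Aspect Ratio

Part 2 of Theorem 1 follows from Lemma 3 and the next statement.

**Lemma 5.** For every laminar order there are dominating DAGs $D_1,D_2$ with opposite topological orders and $O(m\log^2n)$ edges such that
$$d_D(s,t)\le w(\pi)+2\,\mathrm{pen}(\pi)$$
for every path $\pi$ from $s$ to $t\ne s$.

Identify the vertices with their positions $1,\dots,n$ under $<$.

**The new order.** For $\Lambda=16,32,64,\dots$ in turn, consider each block $\{(b-1)\Lambda+1,\dots,b\Lambda\}\subseteq[n]$. Choose two distinct, previously unchosen vertices of the block uniformly at random. Make one a *right mover* and the other a *left mover*, both of *size* $\lambda(x)=\Lambda$. At most a quarter of the block was chosen earlier, so each choice is among at least $\Lambda/2$ vertices. Vertices that are never chosen have size $1$.

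Set $p(x)=x+4\lambda(x)$ for right movers, $p(x)=x-4\lambda(x)$ for left movers, and $p(x)=x$ otherwise. Let $\prec$ order the vertices by $p$, breaking ties arbitrarily.

Call $x$ and $y$ *close*, written $x\approx y$, if
$$|x-y|\le1024\max\{\lambda(x),\lambda(y)\}.$$
The orders $<$ and $\prec$ agree on every pair that is not close.

**The edges.** Call a pair $\{x,y\}$ *linked* if $x\approx y$, or if $x\approx u$ and $y\approx v$ for some $(u,v)\in E$. For each linked pair $x\prec y$, put $(x,y)$ in $D_1$ with weight $d_G(x,y)$, and $(y,x)$ in $D_2$ with weight $d_G(y,x)$. Omit edges of infinite weight.

**Claim 2.** The expected number of linked pairs is $O(m\log^2n)$.

*Proof.* A vertex $u$ is close to $O(\lambda(u))$ vertices of size at most $\lambda(u)$, and to $O(1)$ movers of each larger size. So it is close to $O(\lambda(u)+\log n)$ vertices.

Given the previous choices, a choice at size $\Lambda$ hits a fixed vertex with probability at most $2/\Lambda$. Therefore $\Pr[\lambda(u)=\Lambda]\le4/\Lambda$, and for $u\ne v$,
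$$\Pr[\lambda(u)=\Lambda,\ \lambda(v)=\Lambda']\le 16/(\Lambda\Lambda').$$
It follows that $\mathbb E[(\lambda(u)+\log n)(\lambda(v)+\log n)]=O(\log^2n)$. Sum over the edges, and add $O(n\log n)$ for the close pairs. ∎

Fix an outcome with $O(m\log^2n)$ linked pairs. The rest of the argument holds for every outcome. Write $\Delta^+(x,y)$ for $\Delta(x,y)$ if $x<y$, and for $0$ otherwise.

**Claim 3.** Let $(u,v)\in E$ and $u\preceq z\prec t\preceq v$. Then
$$d_{D_1}(z,t)\le d_G(z,t)+2\Delta^+(u,z)+2\Delta^+(t,v).$$

*Proof.* Assume that the right side is finite. If $z\approx t$, use the direct edge. Otherwise $g=t-z$ exceeds $1024\max\{\lambda(z),\lambda(t)\}$. We find a vertex $x\approx z$ such that:

1. $z\preceq x$ and $p(x)\le z+g/4$;
2. $d_G(z,x),\,d_G(x,z)\le\Delta^+(u,z)$;
3. $x\approx u$ or $x\approx t$.

If $z\approx u$, take $x=z$. Otherwise $z-u>1024\lambda(z)$. Put $a=\min\{z-u,g\}$ and let $\Lambda$ be the power of two in $(a/32,a/16]$, so that $\Lambda>32\lambda(z)$. The interval $[z-2\Lambda,z]\subseteq[u,z]$ contains a block of length $\Lambda$. Let $x$ be its right mover. Then $x\approx z$, and
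$$p(z)<z+2\Lambda\le p(x)\le z+4\Lambda\le z+g/4,$$
which gives property 1. Property 2 is Observation 1(a). If $a=z-u$, then $|x-u|<32\Lambda$. If $a=g$, then $|x-t|<34\Lambda$. This gives property 3.

Symmetrically, using left movers, there is $y\approx t$ with $y\preceq t$ and $p(y)\ge t-g/4$. It is within distance $\Delta^+(t,v)$ of $t$ in both directions, and it satisfies $y\approx v$ or $y\approx z$.

We have $z\preceq x\prec y\preceq t$. If $x\approx t$, use the route $z,x,t$. If $y\approx z$, use $z,y,t$. Otherwise $x\approx u$ and $y\approx v$, so $\{x,y\}$ is linked and we use $z,x,y,t$. In each case the triangle inequality gives the bound. ∎

*Proof of Lemma 5.* Suppose first that $s\prec t$, and start at $z=s$. Let $v$ be the first vertex after $z$ on $\pi$ with $v\succ z$. Let $u$ be its predecessor, so $u\preceq z$.

If $v\preceq t$, apply Claim 3 with target $v$. By Observation 1(b), we reach $v$ in $D_1$ at cost at most
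$$w(\pi[z,v])+2\,\mathrm{pen}(\pi[z,u]).$$
Continue from $z=v$, unless $v=t$. If $v\succ t$, apply Claim 3 with target $t$. We finish at cost at most
$$w(\pi[z,t])+2\,\mathrm{pen}(\pi[z,u])+2\,\mathrm{pen}(\pi[v,t]).$$
Different steps use edge-disjoint parts of $\pi$, which proves the bound.

Now suppose that $t\prec s$. If $s\approx t$, use the direct edge of $D_2$. Otherwise $g=s-t>1024\max\{\lambda(s),\lambda(t)\}$. Let $\Lambda$ be the power of two in $(g/32,g/16]$, and let $x$ be a right mover of size $\Lambda$ in $[t,t+2\Lambda]$. Then $t\prec x\prec s$, and $x$ is close to both $s$ and $t$. By Observation 1, the route $s,x,t$ in $D_2$ has length at most $2\Delta(t,s)\le2\,\mathrm{pen}(\pi)$. ∎

## 7 Efficient Implementation

Two runs of Dijkstra's algorithm per SCC give a valid $J$. A pivot step also takes two runs.

For a carving phase we use the pruned searches of [Coh97, MS09]. Every vertex stores its distance from the nearest center processed so far (or to it, for sign $-$). The search from a new center scans only the vertices whose stored value decreases. A vertex of $A_{i-1}$ is taken when its value first drops to at most $r_i$. Each vertex is scanned once per record of a random sequence, hence $O(\log n)$ times in expectation and w.h.p. A call therefore takes near-linear time in the size of $G[U]$.

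By Lemma 2, each vertex takes part in $O(\log(n\Phi))$ calls, in expectation and w.h.p. The DAGs of Section 4.3 are written down in time linear in their size bound.

For Section 6, compute all distances and resample the movers until the number of linked pairs is $O(m\log^2 n)$. By Claim 2 and Markov's inequality, this takes $O(1)$ expected attempts. This completes the proof of Theorem 1. ∎

## 8 Lower Bounds

Like the lower bounds of [AHW25], both constructions contain more pairs than the available edges can shortcut. A *route* is a path in one of the two DAGs. By domination, a route expands to a walk in $G$ that visits its vertices in order and is no longer.

If $G$ is strongly connected, each DAG connects at most one of $(x,y)$ and $(y,x)$, and together they must connect both. Hence reachability in $D_1$ is a linear order, and reachability in $D_2$ is its reverse.

### 8.1 Fixing the Direction

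We first force the relevant pairs to use the same DAG. Let $G_0$ be a digraph with disjoint vertex sets $A$ and $B$, such that no edge enters $A$ from outside and no edge leaves $B$. A *component* is a weakly connected component of $G_0[A]$ or $G_0[B]$.

Given parameters $N,W,\tau$, form $G$ as follows.

- Add a vertex $o$ and two sets $A_*,B_*$ of $N$ new vertices each.
- Add edges of weight $W$ from all of $A\cup A_*$ to $o$, and from $o$ to all of $B\cup B_*$.
- Add all remaining edges into and out of $o$, with weight $3\tau W$.

The digraph $G$ is strongly connected.

**Lemma 6.** Suppose that $D_1,D_2$ have at most $S<N^2/4$ edges each, and that $d_D\le\tau d_G$ on all pairs. Then the order $\prec$ of one of them places $A$ before $o$ and $B$ after $o$, apart from the vertices of at most $4S/N$ exceptional components.

*Proof.* For $a\in A\cup A_*$ and $b\in B_*$, the shortest route from $a$ to $b$ has length at most $2\tau W$. So it visits only $o$, $b$ and the component of $a$ (just $a$ itself if $a\in A_*$). If $a$ and $b$ lie on the same side of $o$, the route avoids $o$. It therefore contains an edge from that component to $b$.

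Choose the order in which at least half of $A_*$ precedes $o$. Then at least half of $B_*$ follows $o$. Otherwise at least $N^2/2>2S$ pairs of $A_*\times B_*$ would lie on the same side, and each would need its own edge.

Consequently, a component of $A$ with a vertex after $o$ has at least $N/2$ edges to $B_*$. Symmetrically, a component of $B$ with a vertex before $o$ has at least $N/2$ edges from $A_*$. There are at most $2S$ edges in total. ∎

### 8.2 Proof of Theorem 2

**Gadgets.** An *exit gadget* of arity $r\ge2$ and height $h$ has as vertices the leaves of a complete $r$-ary tree of height $h$, ordered from left to right by $<$. Each leaf has an edge of weight $1$ to the next leaf.

Consider a tree node whose children have leaf sets $C_1,\dots,C_r$. For $2\le j\le r$, call $K=C_1\cup\dots\cup C_j$ a *prefix*. Prefixes form a laminar family of intervals. Each prefix has a *heavy edge* from its last leaf to its first, of weight $R^{\kappa(K)}$. The exponents $\kappa(K)$ are positive integers that strictly increase under inclusion, and $rh$ values suffice. The parameter $R$ is set below.

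Let $\prec$ be an arbitrary order on the gadget and let $u$ be a leaf. We define two kinds of *witnesses* for $u$.

- A leaf $z\le u$ is a *light witness* if it is the $\prec$-maximum of $[z,u]$. Set $\omega(z)=1$.
- A leaf $z>u$ is a *heavy witness* if it is the $\prec$-maximum of the smallest prefix $K$ containing $u$ and $z$. Set $\omega(z)=R^{\kappa(K)}$.

Let $\alpha(u)$ and $\beta(u)$ count the light and heavy witnesses. Since $u$ is a light witness for itself, $\alpha(u)\ge1$.

**Claim 4.** If $z$ is a witness for $u$, then $d(z,u)\le\omega(z)+2r^h$. Moreover, every walk from $z$ to $u$ of length less than $R\,\omega(z)$ visits only vertices $\preceq z$.

*Proof.* For a light witness, such a walk uses no heavy edge and so stays in $[z,u]$. For a heavy witness, a walk from $z$ to $u$ that leaves $K$ must cross one of the two boundaries of $K$ from right to left. By laminarity, it does so on the heavy edge of a prefix strictly containing $K$, whose weight is at least $R\,\omega(z)$. The distance bound uses the unit edges and, for a heavy witness, the heavy edge of $K$. ∎

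**Claim 5.** For every order, the average of $\alpha(u)+\beta(u)/r$ over the leaves is at least $h/4$.

*Proof.* Fix a tree node, and let $z_j$ be the $\prec$-maximum of its child $C_j$. Consider $j\ge2$.

- If $z_j\succ z_1,\dots,z_{j-1}$, then $z_j$ is a heavy witness for all of $C_1\cup\dots\cup C_{j-1}$.
- Otherwise, take the rightmost leaf of $C_1\cup\dots\cup C_{j-1}$ that is $\succ z_j$. It is a light witness for all of $C_j$.

In either case $j$ contributes at least $|C_1|(j-1)/r$ to $\sum_u(\alpha(u)+\beta(u)/r)$. Summing over $j$ gives at least a quarter of the number of leaves below the node. Each counted pair has this node as its lowest common ancestor, so the contributions of different nodes add. ∎

An *entry gadget* is an exit gadget with all edges reversed. Its witnesses are defined with respect to the reverse of $\prec$, so both claims hold symmetrically.

**The digraph.** Let $k$ be large, $I=\lceil2\log k\rceil$ and $M=2^{4k}$. There are $I+1$ *types* of gadget.

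- For $i\le I$, type $i$ has arity $2^i$ and height $\lfloor k/i\rfloor$.
- Type $I+1$ is a single vertex, for which $\alpha=1$ and $\beta=0$.
- Odd types are exit gadgets and even types are entry gadgets.

Choose all exponents of type $i+1$ larger than all exponents of type $i$. The largest exponent is then $\kappa_{\max}=O(k^3)$.

Take $M_i=\lceil M/i\rceil$ copies of type $i$. Join every copy of type $i$ to every copy of type $i+1$ by one *bridge*. This is an edge of weight $1$ from a uniformly random leaf of the exit copy to a uniformly random leaf of the entry copy, with all choices independent. There are $\Theta(M^2)$ bridges, because $\sum_i 1/(i(i+1))$ converges.

Apply Section 8.1 with $A$ and $B$ the unions of the exit and entry copies, and with
$$N=M^2,\qquad \tau=2\gamma n^2,\qquad R=\tau n,\qquad W=R^{\kappa_{\max}+1}.$$
The components are exactly the copies. We have $n,m=\Theta(M^2)$ and $\log n=\Theta(k)$, and the aspect ratio is $(\gamma n)^{O(k^3)}$.

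**Fixing the bridges.** Given an order on each copy, let $a_i$ and $b_i$ be the averages of $\alpha$ and $\beta$ over all leaves of all copies of type $i$. The *value* of a bridge between types $i$ and $i+1$ is $\alpha+\beta$ at its type-$i$ end times $\alpha$ at its other end.

For fixed orders, these values are independent and lie in $[1,4^k]$. Their sum has mean
$$Z_i=M_iM_{i+1}(a_i+b_i)a_{i+1}\ge M^2/(2i^2).$$
By Chernoff's bound, the sum is below $Z_i/2$ with probability at most $\exp(-M4^k/(16I^2))$. The copies of two types can be ordered in at most $\exp(2Mk2^k)$ ways. We can therefore fix the bridges so that, for all orders and all $i\le I$, the sum is at least $Z_i/2$.

**Forced edges.** Suppose that $G$ has an embedding with expected distortion $\gamma$ and sparsity $S\le2^{-16}k^2M^2$. By Markov's inequality and a union bound, some pair of DAGs in its support has $d_D\le\tau d_G$ everywhere. Let $\prec$ be the order given by Lemma 6, and let $D$ be its DAG.

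Consider a bridge $(u,v)$ between non-exceptional copies $X$ and $Y$. Let $z$ be a witness for $u$ and $t$ a witness for $v$, where the witness in the copy of larger type is light. We claim that $(z,t)$ is an edge of $D$.

Put $\omega=\max\{\omega(z),\omega(t)\}$. Then $d_G(z,t)<n\omega$ and $z\prec t$, so $D$ has a route from $z$ to $t$ of length less than $R\omega$. Its walk avoids $o$, and hence passes from $X$ to $Y$ through the bridge. It uses no heavy edge of the larger type, as these weigh at least $R\omega$. So in that copy it stays between the light witness and the bridge. In the other copy Claim 4 applies, because the witness there has weight exactly $\omega$.

Thus the route's vertices in $X$ are all $\preceq z$, and its vertices in $Y$ are all $\succeq t$. The route is increasing, so it is the single edge $(z,t)$.

It follows that $D$ has at least as many edges from $X$ to $Y$ as the value of the bridge. There are at most $k^2$ exceptional copies. Their bridges between types $i$ and $i+1$ have total value at most $k^2M4^k\le Z_i/4$. Hence $S\ge Z_i/4$, which gives
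$$(a_i+b_i)\,a_{i+1}\le2^{-13}i^2k^2\qquad(1\le i\le I).\tag3$$

**The contradiction.** Claim 5 gives $a_i+b_i/2^i\ge k/(8i)$ for $i\le I$. We show by downward induction that $a_i\ge k/(16i)$. If this fails at $i$, then $b_i\ge2^ik/(16i)$.

- For $i=I$ we have $a_{I+1}=1$ and $2^I\ge k^2$. So the left side of (3) is at least $k^3/(16I)$, which violates (3) for large $k$.
- For $i<I$, the induction hypothesis and (3) give $2^i\le i^3(i+1)/32$. This is false, since $i^3(i+1)\le24\cdot2^i$ for all $i\ge1$.

In particular $a_1a_2\ge k^2/512$, which contradicts (3) for $i=1$. So $S=\Omega(k^2M^2)=\Omega(m\log^2n)$. ∎

### 8.3 Proof of Theorem 3

Let $H$ be a digraph on $h$ vertices that attains $\Gamma(h)$. Let $\ell$ be an optimal fractional feedback arc set, of value $f\ge1$. Subdivide every edge $e$ into two edges, each of length $\ell'=\ell(e)+h^{-2}$, and call the result $H'$. Its total length is at most $4f$, and its cycles have length at least $2$.

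For each edge $(x,y)$ of $H'$, either $x$ has out-degree $1$ or $y$ has in-degree $1$. Hence every other walk from $x$ to $y$ contains a cycle and has length at least $2$.

Let $p=h^{\lceil3/\varepsilon\rceil}$. Replace each vertex $x$ of $H'$ by a set $V_x$ of $p$ vertices. Replace each edge $(x,y)$ by all edges from $V_x$ to $V_y$, with the same length. Attach $p$ private sources and $p$ private sinks to each of these vertices, by edges of length $h^{-2}$.

Apply Section 8.1 with $A$ the sources, $B$ the sinks, $N=p^2$, $W=2$ and $\tau=n^4$. The resulting digraph has $n,m=O(h^2p^2)$ and polynomial aspect ratio.

Consider an embedding with expected distortion $\gamma$ and sparsity $S\le m^{3/2-\varepsilon}=O(p^3/h^3)$. Since $\Gamma(h)\le h^2$, we may assume $\gamma\le n$. Sample a pair of DAGs. With probability at least $1-1/n$, Lemma 6 applies and gives an order $\prec$ with DAG $D$. Otherwise use either of the two DAGs and its order.

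Independently for each $x$, choose a uniform $\hat x\in V_x$, together with a uniform source $s_x$ and a uniform sink $t_x$ attached to it. Order $H'$ by the positions of the vertices $\hat x$.

Fix an edge $(x,y)$ of $H'$ of length $\ell'$. Except with probability $1/n+O(S/p^3)=O(h^{-3})$, both of the following hold:

- $s_x\prec t_y$, by Lemma 6;
- none of $(s_x,\hat y)$, $(\hat x,t_y)$ and $(s_x,t_y)$ is an edge of $D$.

Moreover $d_G(s_x,t_y)\le3\ell'$. By Markov's inequality, $d_D(s_x,t_y)<2$ except with probability $3\gamma\ell'/2$.

A route of length less than $2$ can visit only $s_x,\hat x,\hat y,t_y$, in this order. Without the three shortcuts it must use the edge $(\hat x,\hat y)$, so $\hat x\prec\hat y$.

The expected number of backward edges of $H'$ is therefore at most
$$\tfrac32\gamma\cdot4f+O(1/h)\le7\gamma f.$$
The corresponding edges of $H$ form a feedback arc set, and so $\Gamma(h)\le7\gamma$. ∎

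## 9 Conclusion and Open Problems

With no restriction on the weights, the optimal sparsity of a stochastic embedding into DAGs is $\Theta(m\log^2n)$, and it is attained with expected distortion $O(\log n\log\log n)$. Three questions remain.

1. **The distortion.** At near-linear sparsity, Theorems 1 and 3 place it between $\Omega(\Gamma(n^{\Omega(1)}))$ and $O(\log n\log\log n)$. We have not closed this gap.
2. **Polynomial aspect ratio.** Theorem 2 uses quasi-polynomial weights. Is sparsity $O(m\log n)$ optimal for polynomial weights?
3. **Running time.** Can the DAGs of Section 6 be sampled in $\tilde O(m)$ time for every aspect ratio?
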